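# Drift change points under arbitrary volatility: tests, limit laws and the optimal detection rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study changes in the drift parameter of an Itô process sampled with step $h\to0$ up to time $T=nh\to\infty$. The volatility is an unknown process and may change any number of times. We prove that the detection rate for a drift change is $T^{-1/2}+h$, with matching upper and lower bounds. Above this rate, finitely many changes of sizes $\delta_j$ are located with the optimal errors $O_p(\delta_j^{-2})$. Under mild regularity of the volatility we also obtain a test of exact asymptotic level and the limit laws of the estimators, for both shrinking and fixed changes. All results allow the drift and the volatility to change at the same time.

## 1. Previous results and what is new

Tonaki and Uchida [1] consider an ergodic diffusion $dX_t=b(X_t,\beta)dt+a(X_t,\alpha)dW_t$, sampled with $nh^2\to0$, in which $\alpha$ changes once. They estimate the time of that change, delete a neighbourhood of it, and analyse the drift on the two remaining pieces. Their main results are Theorems 3–8 of the arXiv version.

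* CUSUM tests on each piece have Brownian bridge null limits and are consistent under non-degeneracy conditions. They cannot detect a drift change that coincides with the volatility change. For that case [1, §3.3] gives only an uncalibrated diagnostic.
* For a shrinking drift change, the estimated change time has a limit law, under further conditions linking the size of the change to $h$ and $n$.
* For a fixed drift change, the error is $O_p(1)$, provided the weighted difference of the two drifts is bounded away from zero on the whole state space. This excludes a change in the speed of an Ornstein–Uhlenbeck process. No limit law is given, and [3] notes that the law was not identified even for constant $\alpha$.

To my knowledge these are the best available results for the problem. Constant $\alpha$ is treated in [2, 3]. The test of [4] does not distinguish drift changes from volatility changes. Multiple drift changes are treated in [5] for generalised Ornstein–Uhlenbeck processes with constant volatility.

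| | [1] | This paper |
|---|---|---|
| Volatility | parametric, one change | arbitrary for rates; mildly regular for level and limit laws |
| Simultaneous changes | excluded from the theorems | included |
| Sampling | $nh^2\to0$ | $nh^3\to0$ for exact level; otherwise unrestricted |
| Drift changes estimated | one | any fixed, unknown number |
| Fixed-size change | rate, under a separation condition | limit law, without that condition |
| Preliminary estimators | assumed | none |
| Lower bounds | none | detection rate $T^{-1/2}+h$; location rate $\delta^{-2}$ |

Several ingredients are borrowed.

* Weighting by estimated local variances follows the idea of [6]. See also [7] for drift estimation with a nonparametric diffusion coefficient.
* Simulated critical values follow [8].
* Least squares segmentation and scale-dependent penalties follow [9, 10].
* Asymmetric Brownian limit laws appear for regression in [11].
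* The condition $nh^3\to0$ is classical in parametric estimation [12].

## 2. Setting and procedures

For each $n$ we observe $X_{t_i}$, $t_i=ih$, $0\le i\le n$, where $X$ is $\mathbb R^d$-valued and
$$dX_t=b(X_t,\beta(t))\,dt+\sigma_t\,dW_t,\qquad A_t=\sigma_t\sigma_t^\top .$$
The process $\sigma$ is progressively measurable. We assume $h\to0$ and $T=nh\to\infty$, and put
$$\rho=T^{-1/2}+h,\qquad\text{so that}\qquad T\rho^2\asymp 1+nh^3 .$$

The parameter is $\beta(t)=\beta_j\in\Theta$ on $[\tau_j,\tau_{j+1})$, where $0=\tau_0<\dots<\tau_{m+1}=T$. The number $m\ge0$ is fixed, and the ratios $(\tau_{j+1}-\tau_j)/T$ are bounded away from zero. The change sizes are $\delta_j=|\beta_j-\beta_{j-1}|>0$. All of $\sigma,\beta_j,\tau_j$ may depend on $n$.

For an index interval $J=(k,l]$, write $|J|=(l-k)h$ for its duration. We treat two modes at once.

* In **single mode**, $m\le1$, and an interval is *admissible* if it has an endpoint in $\{0,n\}$.
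* In **multiple mode**, every nonempty interval is admissible.

The following assumptions are in force in Theorems 1–3.

**(A1)** The set $\Theta\subset\mathbb R^q$ is compact and convex with nonempty interior. The function $b$ is $C^2$ in $(x,\beta)$. It and its derivatives up to order two grow polynomially in $x$, uniformly in $\beta$. The model is identifiable: $b(\cdot,\beta)\not\equiv b(\cdot,\beta')$ for $\beta\ne\beta'$, and $\dot b(\cdot,\beta)u\not\equiv0$ for $u\neq0$, where $\dot b=\partial_\beta b$.

**(A2)** For a known function $w(x)=K(1+|x|)^K$ with $K\ge1$, we have $w(X_t)^{-1}\mathrm{Id}\le A_t\le w(X_t)\mathrm{Id}$.

**(A3)** Let $Y_t=1+\sup\{|X_s|:s\in[0,T],\ |s-t|\le1\}$. For every $p\ge 1$:

1. $\sup_{n,t}E|X_t|^p<\infty$.
2. $\sup_I|I|^{-1}\int_IY_t^p\,dt=O_p(1)$. Here $I\subset[0,T]$ ranges over intervals of length at least $1$ containing one of $\tau_0,\dots,\tau_{m+1}$. In multiple mode it also ranges over all intervals of length at least $\sqrt T$.

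No ergodicity or Markov property is assumed. Proposition 5 verifies (A2) and (A3) in the setting of [1], and (A3) for dissipative drifts with arbitrary bounded volatility.

### The contrast

Let $\Delta_iX=X_{t_i}-X_{t_{i-1}}$ and $\ell=\lceil h^{-1/2}\rceil$. For $i>\ell$, form the matrix
$$(\ell h)^{-1}\sum_{k=i-\ell}^{i-1}\Delta_kX\,\Delta_kX^\top$$
and clip its eigenvalues to $[w(X_{t_{i-1}})^{-1},w(X_{t_{i-1}})]$. Call the result $\hat A_i$. For $i\le\ell$ put $\hat A_i=\mathrm{Id}$.

Let $\Omega_i=\hat A_i^{-1}$, which is $\mathcal F_{t_{i-1}}$-measurable. Write $b_i(\beta)=b(X_{t_{i-1}},\beta)$, similarly $\dot b_i$, and $|y|_\Omega^2=y^\top\Omega y$. Define
$$Q_J(\beta)=h^{-1}\sum_{i\in J}|\Delta_iX-hb_i(\beta)|^2_{\Omega_i},\qquad \hat Q_J=\min_\Theta Q_J .$$
Minimisers are always chosen measurably.

### The test

For adjacent admissible intervals $J,J'$, put $\omega=|J||J'|/\{T(|J|+|J'|)\}$. The statistic is
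$$\Lambda=\max_{J,J'}\ \omega\,\{\hat Q_{J\cup J'}-\hat Q_J-\hat Q_{J'}\}.$$

To calibrate it, let $\hat\beta$ minimise $Q_{(0,n]}$, and let $\zeta_i$ be i.i.d. $N(0,\mathrm{Id})$ vectors independent of the data. Put
$$H_n(J,\beta)=\frac1n\sum_{i\in J}\dot b_i(\beta)^\top\Omega_i\dot b_i(\beta),\qquad G^*(J)=\frac1{\sqrt n}\sum_{i\in J}\dot b_i(\hat\beta)^\top\Omega_i^{1/2}\zeta_i .$$
Let $\chi^*(J)=G^*(J)^\top H_n(J,\hat\beta)^{-1}G^*(J)$, using a pseudo-inverse if necessary. Define
$$\Lambda^*=\max_{|J|,|J'|\ge\sqrt T}\omega\,\{\chi^*(J)+\chi^*(J')-\chi^*(J\cup J')\},\qquad \hat p=P(\Lambda^*\ge\Lambda\mid\text{data}),$$
where the maximum is again over adjacent admissible pairs.

### The estimator

Over all partitions $\mathcal S$ of $(0,n]$ into admissible intervals, minimise
$$\sum_{S\in\mathcal S}\Big(\hat Q_S+\frac T{|S|}+\lambda\Big).\tag{1}$$
Let $\hat m+1$ be the number of segments of the minimiser. Let $\hat k_j$ be its boundaries, $\hat\tau_j=\hat k_jh$, and let $\hat\beta_j$ be the fitted parameters. If $m$ is known, we minimise over partitions with $m+1$ segments, and $\lambda$ plays no role.

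## 3. Results

We call the volatility **resolvable** on intervals $I_n$, of length bounded below, if
$$\sup_{0\le s\le3\sqrt h}\ \frac1{|I_n|}\int_{I_n}E|A_t-A_{(t-s)\vee0}|\,dt\to0 .$$
This condition permits jumps and rough paths.

**Theorem 1 (testing).**

(a) If $m=0$, then $\Lambda=O_p(T\rho^2)$. If $m\ge1$ and $\delta=\max_j\delta_j$ satisfies $\delta/\rho\to\infty$, then $T\delta^2/\Lambda=O_p(1)$ and $\hat p\to0$ in probability.

(b) Let $m=0$, let $\beta_0$ be a fixed interior point, and let $nh^3\to0$. Suppose the volatility is resolvable on $[0,T]$. Put
$$\mathcal H_n(s)=\frac1T\int_0^{sT}\dot b(X_t,\beta_0)^\top A_t^{-1}\dot b(X_t,\beta_0)\,dt,$$
and suppose that
$$\mathcal H_n(s)-E\mathcal H_n(s)\to0\ \text{ in probability for each }s\in[0,1].\tag{L}$$
Then $\hat p$ converges in law to the uniform distribution on $[0,1]$.

If moreover $E\mathcal H_n(s)\to sH_1$ for some matrix $H_1$, then in single mode $\Lambda\Rightarrow\sup_s|B^0_q(s)|^2$, where $B_q^0$ is a $q$-dimensional Brownian bridge.

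By (a), for every sampling design, rejecting when $\Lambda$ exceeds a threshold $\lambda$ with $T\rho^2\ll\lambda\ll T\delta^2$ makes both error probabilities vanish.

**Theorem 2 (estimation).** Suppose $\min_j\delta_j/\rho\to\infty$. Suppose also that either $m$ is known, or $T\rho^2\ll\lambda\ll T\min_j\delta_j^2$. (Conditions involving $\delta_j$ are void if $m=0$.) Then
$$P(\hat m=m)\to1,\qquad \hat\beta_j-\beta_j=O_p(\rho),\qquad \hat\tau_j-\tau_j=O_p(\delta_j^{-2}).$$

For changes of fixed size, $\lambda=T\rho$ works under every sampling design.

For explicit limit laws we use the model of [1]. A **regular family** is a coefficient $a(x,\alpha)$, with $\alpha$ in a compact convex set, such that:

* $a$ and $b$ are Lipschitz in $x$, uniformly in the parameters;
* $a$ is $C^1$ with polynomially growing derivatives, and $A=aa^\top$ has $\inf\det A>0$;
* the diffusion with constant parameters has an invariant law $\mu_{\alpha,\beta}$, weakly continuous in $(\alpha,\beta)$, with each moment bounded uniformly.

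These properties follow from conditions [C1] and [C3]–[C5] of [1].

Fix $j\in\{1,\dots,m\}$ and write $\tau=\tau_j$, $\delta=\delta_j$. Put $\Delta_t=b(X_t,\beta_j)-b(X_t,\beta_{j-1})$ and $\Gamma_t=\Delta_t^\top A_t^{-1}\Delta_t$. With oriented integrals, define
$$Z_n(v)=\Big|\int_\tau^{\tau+v/\delta^2}\Gamma_t\,dt\Big|+2\int_\tau^{\tau+v/\delta^2}\Delta_t^\top A_t^{-1}\sigma_t\,dW_t .$$
This is minus twice the Girsanov log-likelihood ratio of an oracle who sees the continuous path and knows everything except $\tau$.

**Theorem 3 (limit laws).** Assume the hypotheses of Theorem 2.

(a) Suppose the volatility is resolvable on $[\tau-M\delta^{-2},\tau+M\delta^{-2}]$ for every $M$. If $Z_n\Rightarrow Z$ locally uniformly and $Z$ has an a.s. unique minimiser, then $\delta^2(\hat\tau_j-\tau)\Rightarrow\operatorname{argmin}Z$.

For (b) and (c), suppose that for a regular family $\sigma_t=a(X_t,\alpha_-^n)$ on $[\tau-L_n,\tau)$ and $\sigma_t=a(X_t,\alpha_+^n)$ on $[\tau,\tau+L_n]$. Here $L_n\delta^2\to\infty$ and $\alpha^n_\pm\to\alpha_\pm$. The two values may or may not be equal, and the volatility elsewhere is arbitrary.

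(b) *Shrinking change.* Let $\delta\to0$, $\beta_j\to\beta^\circ$ and $(\beta_j-\beta_{j-1})/\delta\to e$. Then, for a two-sided Brownian motion $\mathbb W$,
$$\delta^2(\hat\tau_j-\tau)\Rightarrow\operatorname*{argmin}_{v\in\mathbb R}\big\{\mathcal J_{\operatorname{sgn}v}|v|+2\mathcal J_{\operatorname{sgn}v}^{1/2}\,\mathbb W(v)\big\},$$
where $\mathcal J_\pm=\int|\dot b(x,\beta^\circ)e|^2_{A(x,\alpha_\pm)^{-1}}\,\mu_{\alpha_\pm,\beta^\circ}(dx)$.

(c) *Fixed change.* Let $\beta_{j-1},\beta_j$ be fixed. Let $X^\circ$, driven by a two-sided Brownian motion $W^\circ$, be stationary with parameters $(\alpha_-,\beta_{j-1})$ on $(-\infty,0]$ and continue with parameters $(\alpha_+,\beta_j)$ on $[0,\infty)$. Define $\sigma^\circ,A^\circ,\Delta^\circ,\Gamma^\circ$ from $X^\circ$ as above. Then
$$\hat\tau_j-\tau\Rightarrow\operatorname*{argmin}_{u\in\mathbb R}\Big\{\Big|\int_0^u\Gamma^\circ_t\,dt\Big|+2\int_0^u\Delta_t^{\circ\top}(A_t^\circ)^{-1}\sigma_t^\circ\,dW^\circ_t\Big\}.$$

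In (b) and (c) the minimiser exists and is unique almost surely.

When $\alpha_-=\alpha_+$, the law in (b) is the one in [1]. Thus nothing is lost asymptotically by not modelling the volatility.

For the lower bounds take $d=q=1$, $\Theta=[-1,1]$, $X_0=0$ and
$$b(x,\beta)=f(x)+\beta\varphi(x),\qquad f(x)=\sqrt{1+x^2}-2x,\qquad\varphi=f''=(1+x^2)^{-3/2}.$$
For every volatility with values in $[1/2,2]$, this model satisfies (A1)–(A3); see Proposition 5(c). Let $P_0$ be the law of the sample when $\beta\equiv0$ and $\sigma\equiv1$.

**Theorem 4 (lower bounds).**

(a) Let $h$ be small. Let $\beta(\cdot)$ be constant on each sampling interval, with $\|\beta\|_\infty\le h/25$. There is a solution with this drift and with volatility satisfying
$$\tfrac12\le\sigma_t\le2,\qquad|\sigma_t-1|\le C\big(\|\beta\|_\infty/h+\sqrt h\big),$$
whose sample has **exactly** the law $P_0$.

(b) If $\delta/\rho\to0$, there are models with one drift change of size $\delta$ at $t_{\lfloor n/2\rfloor}$ and with $\sup_t|\sigma_t-1|\to0$, whose sample laws are at total variation distance $o(1)$ from $P_0$.

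(c) Let $\sigma\equiv1$, and let $\beta$ change from $0$ to a known $\delta\le1$ with $T\delta^2\ge4$. Every estimator satisfies $P(|\hat\tau-\tau|\ge\frac12\delta^{-2})\ge\frac14$ for some $\tau\in\{T/2,\,T/2+\delta^{-2}\}$.

In particular, if $nh^3\to\infty$, some changes with $T\delta^2\to\infty$ are undetectable by any test, even when the volatility converges uniformly to a constant. The term $h$ in this lower bound is due to the volatility being unknown. It is not claimed within a parametric volatility model.

**Proposition 5 (checking the assumptions).** Assume (A1).

(a) Assume (A3.1). Let $\sigma_t=a_n(t,X_t)$, with $a_n$ deterministic and Borel and $w^{-1}\mathrm{Id}\le a_na_n^\top\le w\,\mathrm{Id}$. If $a_n$ and $b$ are uniformly Lipschitz in $x$, then (L) holds.

(b) Assume (A3.1). Let $\sigma_t=a(X_t,\alpha(t))$ for a regular family and a deterministic path $\alpha$. Then (A2) and (L) hold. The volatility is resolvable on $[0,T]$ if $\alpha$ has total variation $o(T/\sqrt h)$. If $\alpha$ is a step function with boundedly many jumps, (A3) holds in single mode.

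(c) Suppose $X_0$ and $\sigma$ are uniformly bounded, $|b(x,\beta)|\le K(1+|x|)$, and $x^\top b(x,\beta_j)\le K-|x|/K$ for all $j$. Then (A3) holds in both modes.

Part (b) covers the setting of [1], whose moment condition [C2], applied to the observed process, is (A3.1). Our one additional hypothesis is identifiability in (A1). It replaces the assumptions in [1] that $\sqrt T$-consistent estimators exist and that the information matrices can be inverted.

Part (c) covers both examples of [1], the Ornstein–Uhlenbeck and hyperbolic drifts. For these, the test keeps its level with $o(T/\sqrt h)$ changes of $\alpha$.

## 4. Basic estimates

By (A1), (A2), (A3.1) and the Burkholder–Davis–Gundy (BDG) inequality, $Y_t$ has uniformly bounded moments of every order. Also $\|X_t-X_s\|_p\le C_p|t-s|^{1/2}$ for $|t-s|\le1$.

Let $k_j=\lceil\tau_j/h\rceil$ and $R_j=(k_j,k_{j+1}]$. Then $\beta(t_{i-1})=\beta_j$ for $i\in R_j$. Fix $\kappa\in(0,1/2]$ with $|R_j|\ge\kappa T$ for large $n$. Define
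$$e_i=\Delta_iX-hb_i(\beta(t_{i-1})),\qquad D_J(\beta,\beta')=h\sum_{i\in J}|b_i(\beta)-b_i(\beta')|^2_{\Omega_i},$$
$$U_J(\beta)=\sum_{i\in J}\dot b_i(\beta)^\top\Omega_ie_i,\qquad N_J=\|U_J\|_{C^{1/2}(\Theta)} .$$
The last norm is the supremum norm plus the $\frac12$-Hölder seminorm. For $J\subset R_j$,
$$Q_J(\beta)-Q_J(\beta_j)=D_J(\beta,\beta_j)-2\sum_{i\in J}(b_i(\beta)-b_i(\beta_j))^\top\Omega_ie_i .\tag{2}$$
By convexity of $\Theta$,
$$\Big|\sum_{i\in J}(b_i(\beta)-b_i(\beta'))^\top\Omega_ie_i\Big|\le|\beta-\beta'|\,N_J.\tag{3}$$

The first lemma is a standard form of the Stroock–Varadhan support estimate.

**Lemma 6.** For every $R$ and every ball $B(z,r)$ there is $\pi>0$ such that
$$P\big(X_t\in B(z,r)\text{ for all }t\in[s+\tfrac12,s+1]\mid\mathcal F_s\big)\ge\pi\quad\text{on }\{|X_s|\le R\}.$$
The constant depends on the coefficients only through $w$ and local bounds on the drift.

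*Proof.* Let $y_t$ move linearly from $X_s$ to $z$ during $[s,s+\frac12]$ and then stay at $z$. Put $\xi=X-y$ and $g=r^2-|\xi|^2$, and stop when $g$ reaches zero. Until then $X$ lies in a fixed bounded set, so $A_t$ and the drift of $\xi$ are bounded and $A_t\ge c_1\mathrm{Id}$.

By Itô's formula, the drift of $g^2$ is at least
$$4\xi^\top A_t\xi-C_1g\ge4c_1(r^2-g)-C_1g\ge-C_2g^2$$
for $C_2$ large. Thus the stopped process $e^{C_2(t-s)}g_t^2$ is a bounded submartingale. It starts at $r^4$, and $g^2\le r^4$. So the conditional probability of not stopping by time $s+1$ is at least $e^{-C_2}$. ∎

Let $\mathcal I$ consist of the index intervals with an endpoint in $\{k_0,\dots,k_{m+1}\}$. In multiple mode, add all intervals of duration at least $\sqrt T$. By (A3.2), integrating over the time span of $J$,
$$\sup_{J\in\mathcal I}\ (|J|+1)^{-1}\int_JY_t^p\,dt=O_p(1).\tag{4}$$
Put $\nu(x)=(Tx)^{1/4}+hx$. We will use
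$$\nu(x)^2/x\le2(T/x)^{1/2}+2h^2x,\qquad\nu(\sqrt T)=o(\sqrt T).\tag{5}$$

**Lemma 7.** For every $\epsilon>0$ there are positive constants $c,C,L_0$ such that, for large $n$, the following hold simultaneously with probability at least $1-\epsilon$.

* **(D)** For $J\in\mathcal I$ and all $\beta,\beta'$,
$$c|J|\mathbf 1_{\{|J|\ge L_0\}}|\beta-\beta'|^2\le D_J(\beta,\beta')\le C(|J|+1)|\beta-\beta'|^2 .$$
* **(N1)** $N_J\le C\nu(|S|\vee\sqrt T)$ for every admissible $S$ and every interval $J\subset S$.
* **(N2)** $\delta_jN_J\le C(1+\delta_j^2|J|)^{3/4}+Ch\delta_j|J|$ whenever $J$ has an endpoint $k_j$, $1\le j\le m$.

*Proof.* **Noise bounds.** Write $\beta=\beta(t_{i-1})$ and $\mathcal L_t=b(X_t,\beta(t))^\top\partial_x+\frac12\operatorname{tr}(A_t\partial_x^2)$. Itô's formula and integration by parts give $e_i=\varepsilon_i+r_i$, where
$$\varepsilon_i=\int_{t_{i-1}}^{t_i}\{\mathrm{Id}+(t_i-t)\partial_xb(X_t,\beta)\}\sigma_t\,dW_t,$$
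$$r_i=\int_{t_{i-1}}^{t_i}(t_i-t)\mathcal L_tb(X_t,\beta)\,dt+\int_{t_{i-1}}^{t_i}\{b(X_t,\beta(t))-b(X_t,\beta)\}\,dt .$$
The first term of $r_i$ is at most $Ch\int_{t_{i-1}}^{t_i}Y_t^Cdt$. The second is nonzero for at most $m$ indices, and is $O(h)$ in every $L^p$. By (4), for each $p$,
$$\sum_{i\in J}(1+|X_{t_{i-1}}|)^p|r_i|\le O_p(1)\,h(|J|+1)\quad\text{uniformly in }J\in\mathcal I.\tag{6}$$
This bounds the contribution of the $r_i$ to $N_J$.

Let $M_J$ be $U_J$ with $\varepsilon_i$ in place of $e_i$. It is a sum of martingale differences, and $\|\varepsilon_i\|_p\le C_p\sqrt h$. Take $p>\max(4,2q)$. Morrey's inequality gives
$$\|M_J\|^p_{C^{1/2}}\le C\int_\Theta(|M_J|^p+|\partial_\beta M_J|^p)\,d\beta .$$
By BDG and Minkowski's inequality, for every deterministic $S$,
$$E\max_{J\subset S}\|M_J\|^p_{C^{1/2}}\le C|S|^{p/2}.\tag{7}$$
Each $J$ with $2^{-l-1}T<|J|\le2^{-l}T$ lies in one of $2^l$ fixed intervals of duration at most $2^{1-l}T$. Hence
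$$E\max_J\frac{\|M_J\|^p_{C^{1/2}}}{(T|J|)^{p/4}}\le C\sum_{l\ge0}2^{l(1-p/4)}<\infty.\tag{8}$$
Every admissible $S$ lies in a member of $\mathcal I$ of duration at most $2(|S|\vee\sqrt T)$. So (6) and (8) give (N1).

Next apply (7) to the intervals of duration at most $2^l\delta_j^{-2}$, $l\ge0$, on either side of $k_j$. The supremum of $\delta_j\|M_J\|_{C^{1/2}}/(1+\delta_j^2|J|)^{3/4}$ over $J$ with endpoint $k_j$ then has $p$-th moment at most $C\sum_l2^{-lp/4}$. With (6), this gives (N2).

**Information bounds.** The upper bound in (D) follows from (4). For the lower bound, consider
$$\int_0^1\dot b(x,\beta'+s(\beta-\beta'))u\,ds$$
for $(\beta,\beta',u)$ in the compact set $\{|u|=1,\ \beta-\beta'=|\beta-\beta'|u\}$. It is continuous, and by (A1) it never vanishes identically in $x$. By compactness there are $c_0>0$ and finitely many balls with the following property: for each $\beta,\beta'$, on at least one of the balls,
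$$|b(x,\beta)-b(x,\beta')|\ge c_0|\beta-\beta'| .$$

For a long $J\in\mathcal I$, let $n_J\ge|J|/2$ be the number of integer intervals $[l,l+1]$ in its time span. By (4) we can choose $R$ so that, with probability as close to one as desired, $|X_l|\le R$ for at least half of these $l$, for all such $J$ simultaneously.

Fix one of the balls. Let $E_l$ be the event that $X$ stays in it during $[l+\frac12,l+1]$. By Lemma 6,
$$\sum_lP(E_l\mid\mathcal F_l)\ge\pi n_J/2 .$$
By Azuma's inequality, the sum of $\mathbf 1_{E_l}-P(E_l\mid\mathcal F_l)$ over a given run of $k$ integers is below $-\pi k/4$ with probability at most $e^{-\pi^2k/32}$.

Intervals with an endpoint $k_j$ produce at most $2(m+2)$ runs of each length. The other members of $\mathcal I$ produce at most $(T+1)^2$ runs, each of length at least $\sqrt T/2$. Take a union bound over runs and balls, with $L_0$ and $n$ large. With probability close to one, for every ball and every $J\in\mathcal I$ with $|J|\ge L_0$, at least $\pi n_J/4$ of the events $E_l$ occur.

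Each half-interval $[l+\frac12,l+1)$ contains at least $1/(4h)$ grid points. Also $\Omega_i$ is bounded below when $X_{t_{i-1}}$ lies in one of the balls. So each occurring event for the appropriate ball contributes at least a fixed multiple of $|\beta-\beta'|^2$ to $D_J$. This proves (D). ∎

We call the event in Lemma 7 the **good event**. We may decrease $c$ so that $c\,(\operatorname{diam}\Theta)^2\le1$. In arguments on this event, constants may depend on $\epsilon$.

On the good event, (2), (3), (D), (N1) and (5) give, for admissible $J\subset R_j$ with $|J|\ge\sqrt T$,
$$Q_J(\beta)-Q_J(\beta_j)\ge\tfrac c2|J||\beta-\beta_j|^2-C\{(T/|J|)^{1/2}+h^2|J|\}.\tag{9}$$
Letting $\beta'\to\beta$ in (D), and using continuity at the boundary of $\Theta$, also gives
$$H_n(J,\beta)\ge c\,(|J|/T)\,\mathrm{Id}\qquad(J\text{ admissible},\ |J|\ge\sqrt T,\ \beta\in\Theta).\tag{10}$$

**Lemma 8.** If the volatility is resolvable on $I_n$, then for every $p\ge1$,
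$$|I_n|^{-1}\int_{I_n}E|\Omega_{\lceil t/h\rceil}-A_t^{-1}|^p\,dt\to0 .$$

*Proof.* The first $\ell$ indices have vanishing total duration, so let $i=\lceil t/h\rceil>\ell$.

The matrix $\Delta_kX\Delta_kX^\top-\int_{t_{k-1}}^{t_k}A_sds$ is a martingale difference of $L^2$ norm $O(h)$, plus a term of $L^2$ norm $O(h^{3/2})$. So the unclipped estimator differs from the average of $A$ over its window by $O(\ell^{-1/2}+h^{1/2})$ in $L^2$. That average differs from $A_t$ by at most $h^{-1/2}\int_0^{3\sqrt h}|A_t-A_{(t-s)\vee0}|\,ds$.

Clipping is the Euclidean projection onto a convex set of matrices. The distance from $A_t$ to this set is at most $C|w(X_t)-w(X_{t_{i-1}})|$, which is $O(\sqrt h)$ in $L^1$.

Hence $\hat A_{\lceil t/h\rceil}-A_t\to0$ in measure for $|I_n|^{-1}dt\otimes P$. Finally, $\Omega_i-A_t^{-1}=\Omega_i(A_t-\hat A_i)A_t^{-1}$, and all the factors have bounded moments of every order. ∎

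## 5. Proof of Theorem 1

**(a)** Let $m=0$ and put $g_J=Q_J(\beta_0)-\hat Q_J\ge0$. The bracket in $\Lambda$ equals $g_J+g_{J'}-g_{J\cup J'}$, and it lies in $[0,g_J+g_{J'}]$.

Work on the good event. For $|J|\ge\sqrt T$, (9) gives $g_J\le C\{(T/|J|)^{1/2}+h^2|J|\}$. For $|J|<\sqrt T$, (2), (3), (N1) and (5) give $g_J=o(\sqrt T)=o(T/|J|)$ uniformly. Since $\omega\le\min(|J|,|J'|)/T$, for every $\eta\in(0,1]$,
$$\max_{J,J'}\,(\omega\wedge\eta)(g_J+g_{J'})\le C(\sqrt\eta+Th^2)+o(1).\tag{11}$$
Taking $\eta=1$ gives $\Lambda=O_p(T\rho^2)$.

For any $m$, $G^*$ is a sum of martingale differences of $L^p$ norm $O(n^{-1/2})$. The argument for (8) gives $|G^*(J)|\le O_p(1)(|J|/T)^{1/4}$ uniformly in $J$. With (10), uniformly in $\eta\in(0,1]$,
$$\max_{|J|,|J'|\ge\sqrt T}(\omega\wedge\eta)\{\chi^*(J)+\chi^*(J')\}\le O_p(1)\sqrt\eta .\tag{12}$$
In particular $\Lambda^*=O_p(1)$.

Now let $m\ge1$ and $\delta_j=\delta$. Take $J=R_{j-1}$ and $J'=R_j$, so that $\omega\ge\kappa/2$. Every $\beta$ satisfies $|\beta-\beta_{j-1}|^2+|\beta-\beta_j|^2\ge\delta^2/2$. So (9) gives
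$$\hat Q_{J\cup J'}-\hat Q_J-\hat Q_{J'}\ge\hat Q_{J\cup J'}-Q_J(\beta_{j-1})-Q_{J'}(\beta_j)\ge\tfrac c4\kappa T\delta^2-CT\rho^2 .$$
Thus $T\delta^2/\Lambda=O_p(1)$. Since $T\delta^2\to\infty$ and $\Lambda^*=O_p(1)$, we get $E\hat p\to0$.

**(b)** Here $Th^2\to0$. Put $G_n(J)=T^{-1/2}U_J(\beta_0)$ and $H_n(J)=H_n(J,\beta_0)$.

*Quadratic expansion.* Fix $\eta>0$ and consider admissible $J$ with $|J|\ge\eta T$. By (9), the minimisers of $Q_J$ lie within $O_p(T^{-1/2})$ of $\beta_0$, uniformly in $J$. For bounded $u$, (2) gives uniformly
$$Q_J(\beta_0+u/\sqrt T)-Q_J(\beta_0)=u^\top H_n(J)u-2u^\top G_n(J)+o_p(1).$$
Indeed, the Taylor error in $D_J$ is $O_p(T^{-1/2})$. By the Hölder bound, the error in the linear term is at most $CN_JT^{-3/4}=o_p(1)$. Since $\beta_0$ is interior, (10) yields, uniformly in these $J$,
$$g_J=G_n(J)^\top H_n(J)^{-1}G_n(J)+o_p(1).\tag{13}$$

*Convergence of the score.* By Lemma 8, (6) and Doob's inequality, uniformly in $s$,
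$$G_n((0,\lfloor ns\rfloor])=T^{-1/2}\int_0^{sT}\dot b(X_t,\beta_0)^\top A_t^{-1}\sigma_t\,dW_t+O_p(h\sqrt T)+o_p(1).$$
Similarly $H_n((0,\lfloor ns\rfloor],\beta)=\mathcal H_n(s)+o_p(1)$, both at $\beta=\beta_0$ and at $\beta=\hat\beta$.

The displayed martingale has quadratic variation $\mathcal H_n$. The functions $E\mathcal H_n$ are uniformly Lipschitz, and $\mathcal H_n$ is increasing. So by (L), every subsequence has a further subsequence along which $\mathcal H_n\to H$ uniformly in probability, with $H$ continuous and deterministic. It suffices to work along such a subsequence.

By the martingale functional central limit theorem, $G_n\Rightarrow G$, a continuous centred Gaussian martingale with covariance function $H$. By the same theorem, two conditionally independent copies of $G^*$ converge jointly to independent copies of $G$.

*Convergence of the statistics.* For $I\subset[0,1]$, write $G(I)$ and $H(I)$ for increments, and put $\chi(I)=G(I)^\top H(I)^{-1}G(I)$. By (10), $H(I)\ge c|I|\,\mathrm{Id}$ for admissible $I$. Define
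$$\Phi=\sup_{I,I'}\ \frac{|I||I'|}{|I|+|I'|}\{\chi(I)+\chi(I')-\chi(I\cup I')\},$$
over adjacent admissible pairs.

Replace the weight $\omega$ by $(\omega-\eta)_+$ in $\Lambda$, $\Lambda^*$ and $\Phi$. Then only intervals of relative length at least $\eta$ contribute, and convergence follows from (13) and the continuous mapping theorem. By (11) and (12), we may let $\eta\downarrow0$. Therefore $\Lambda\Rightarrow\Phi$, and two conditionally independent copies of $\Lambda^*$ converge to independent copies of $\Phi$.

*The p-value.* Each bracket in $\Phi$ is a nonnegative quadratic form in $G$, and $\Phi\le C\|G\|_\infty^2$. So $\sqrt\Phi$ is a continuous seminorm of $G$. Centred Gaussian measures on separable Banach spaces are log-concave and charge every ball about zero. Hence $x\mapsto P(\sqrt\Phi\le x)$ is positive and log-concave on $(0,\infty)$, and so continuous there.

The bracket for the split at $1/2$ is $\chi^2_q$-distributed, so $P(\Phi=0)=0$. Thus the distribution function $F$ of $\Phi$ is continuous.

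The joint convergence of two copies shows that $F_n^*(x)=P(\Lambda^*\le x\mid\text{data})$ has first and second moments tending to $F(x)$ and $F(x)^2$. Hence $\sup_x|F_n^*(x)-F(x)|\to0$ in probability. Therefore $\hat p=1-F(\Lambda)+o_p(1)$, which is asymptotically uniform.

If $H(s)=sH_1$ in single mode, direct expansion gives $\Phi=\sup_s|H_1^{-1/2}(G(s)-sG(1))|^2$. ∎

## 6. Proof of Theorem 2

Work on the good event, with $n$ large. Since $h/\delta_j\to0$, (N2) implies that for each fixed $\eta>0$,
$$\delta_jN_J\le\eta\,\delta_j^2|J|+C_\eta\quad\text{whenever $J$ has an endpoint }k_j.\tag{14}$$

**Step 1: a bound for one segment.** For admissible $S$, call the nonempty sets $J_j=S\cap R_j$ its *cells*. Put $Q^\circ_S=\sum_jQ_{J_j}(\beta_j)$ and $d_j=|\beta-\beta_j|$. We claim that for all $\beta$,
$$Q_S(\beta)-Q_S^\circ\ge\frac c4\sum_j|J_j|d_j^2-\frac T{2|S|}-C(1+h^2|S|).\tag{15}$$

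First let $|S|<\sqrt T$. By (2), (3), (N1) and (5), the left side is at least $-\sqrt T/4$. Since $c(\operatorname{diam}\Theta)^2\le1$, the right side is at most $\sqrt T/4-\sqrt T/2$. So (15) holds.

Now let $|S|\ge\sqrt T$. All cells belong to $\mathcal I$, so (2), (3) and (D) give
$$Q_S(\beta)-Q_S^\circ\ge\sum_j\big(c|J_j|d_j^2-2d_jN_{J_j}\big)-C .$$
Call a cell *large* if $|J_j|\ge\kappa|S|$. Every other cell is adjacent to a large one. Indeed, if there are two cells, one has at least half the duration of $S$. If there are more, the interior cells are whole regimes.

For a large cell $J_l$ and any cell $J$, (N1) and Young's inequality give
$$d_lN_J\le\eta|J_l|d_l^2+C_\eta\,\nu(|S|)^2/|S|.\tag{16}$$
This controls the noise terms of the large cells. Let $J_j$ be any other cell, with large neighbour $J_l$. There are two cases.

* If $d_j\le2d_l$, then (16) controls $d_jN_{J_j}$.
* If $d_j>2d_l$, then $d_j/2\le|\beta_j-\beta_l|\le3d_j/2$. The cell $J_j$ has an endpoint at the change between regimes $j$ and $l$. So (14) gives $d_jN_{J_j}\le5\eta|J_j|d_j^2+C_\eta$.

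There are at most $m+1$ cells. For small $\eta$ we therefore obtain
$$Q_S(\beta)-Q_S^\circ\ge\frac c4\sum_j|J_j|d_j^2-C\nu(|S|)^2/|S|-C .$$
Now (5) and the inequality $C(T/|S|)^{1/2}\le T/(2|S|)+C^2/2$ prove (15).

**Step 2: the number of changes and the parameters.** Let $\hat\beta(i)$ be the fitted parameter at index $i$, and put
$$\mathcal E=h\sum_{i=1}^n|\hat\beta(i)-\beta(t_{i-1})|^2 .$$
Compare the minimiser of (1) with the true partition $\{R_j\}$, and sum (15) over the fitted segments. This gives
$$\tfrac c4\mathcal E+(\hat m-m)\lambda\le C(\hat m+1)+CT\rho^2.\tag{17}$$

If $m$ is unknown, then $\lambda\gg T\rho^2\ge1$, so (17) excludes $\hat m>m$. It then gives $\mathcal E\le C\lambda$. If $m$ is known, it gives $\mathcal E\le CT\rho^2$. In both cases $\mathcal E=o(T\delta_j^2)$ for each $j\ge1$.

Suppose no fitted boundary lies within $a\le\kappa n$ indices of $k_j$. The fitted parameter is then constant on $(k_j-a,k_j+a]$, so $\mathcal E\ge ah\delta_j^2/2$. Hence every $k_j$ has a fitted boundary within $o(n)$ of it. It follows that $\hat m=m$ and $\hat k_j-k_j=o(n)$.

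Now (17) gives $\mathcal E\le CT\rho^2$. The $j$-th fitted segment covers at least half of $R_j$, so $|\hat\beta_j-\beta_j|\le C\rho$.

**Step 3: the locations.** Fix $j$ and write $\delta=\delta_j$. For $|k-k_j|\le\kappa n/3$, let $J$ be the interval between $k$ and $k_j$. Define
$$\Psi(k)=\operatorname{sgn}(k-k_j)\{Q_J(\hat\beta_{j-1})-Q_J(\hat\beta_j)\}.$$
Move the $j$-th fitted boundary to $k$, keeping the other boundaries and all fitted parameters fixed. The two affected segments have duration at least $\kappa T/2$, so their penalties are $(C/T)$-Lipschitz in $t_k$. By minimality,
$$\Psi(\hat k_j)\le\Psi(k)+C|t_k-\hat\tau_j|/T.\tag{18}$$

For $k>k_j$ we have $J\subset R_j$. Using (2), (3), (D), (14) and $\rho=o(\delta)$,
$$\begin{aligned}\Psi(k)&\ge D_J(\hat\beta_{j-1},\beta_j)-D_J(\hat\beta_j,\beta_j)-4\delta N_J\\&\ge\tfrac c4\delta^2|J|-C-C\rho^2(|J|+1)-4\delta N_J .\end{aligned}$$
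The case $k<k_j$ is symmetric. Hence
$$\Psi(k)\ge\tfrac c8\delta^2|t_k-t_{k_j}|-C.\tag{19}$$
Take $k=k_j$ in (18), and use $\Psi(k_j)=0$ and $1/T=o(\delta^2)$. Then (19) gives $\delta^2|\hat\tau_j-t_{k_j}|\le C$. Since $|t_{k_j}-\tau_j|<h$, the theorem follows. ∎

## 7. Markov volatility and the proof of Proposition 5

The next lemma combines a local Doeblin argument with coupling by change of measure, as in [13].

**Lemma 9.** Let $X,X'$ solve the same equation $dX=\mu(t,X)dt+a(t,X)dW$ on $[u,u+L]$. Suppose that the coefficients are deterministic, Borel, and uniformly Lipschitz in $x$, that $\mu(t,0)$ is bounded, and that $w^{-1}\mathrm{Id}\le aa^\top\le w\,\mathrm{Id}$. Suppose also that $E|X_t|,E|X'_t|\le K_1$ throughout.

There is a function $\psi(L)\downarrow0$, depending only on these bounds and the dimensions, such that:

1. the laws of $X_{u+L}$ and $X'_{u+L}$ are within $\psi(L)$ in total variation;
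2. $|\operatorname{Cov}(F_1(X_u),F_2(X_{u+L}))|\le2\psi(L)^{1/2}\|F_1(X_u)\|_4\|F_2(X_{u+L})\|_4$ for measurable $F_1,F_2$.

*Proof.* First take starting points $|x|,|y|\le1$ and a unit time interval, relabelled $[0,1]$. Run $X$ from $x$. Run $\tilde X$ from $y$ with the same Brownian motion and the extra drift $\xi_s=(X_s-\tilde X_s)/(1-s)$. Then
$$d\xi_s=\frac{\mu(s,X_s)-\mu(s,\tilde X_s)}{1-s}\,ds+\frac{a(s,X_s)-a(s,\tilde X_s)}{1-s}\,dW_s .$$
Both coefficients are bounded by $C|\xi_s|$. By BDG and Gronwall's lemma, $\|\sup_{s<1}|\xi_s|\|_p\le C_p|x-y|$. In particular $\tilde X_1=X_1$, and $\tilde X$ has bounded moments.

By Girsanov's theorem with localisation, the relative entropy of the law of $\tilde X$ with respect to the unperturbed solution from $y$ is at most
$$\tfrac12E\int_0^1w(\tilde X_s)|\xi_s|^2ds\le C|x-y|^2 .$$
By Pinsker's inequality, there is $r>0$ such that the time-one laws from any two points of $B(0,r)$ are within $1/2$ in total variation. Precede this step by Lemma 6. Then the time-two laws from any two points with $|x|,|y|\le R$ are within $1-\pi_R$, for some $\pi_R>0$.

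Now couple $X$ and $X'$ maximally over successive steps of length two, keeping them together once they meet. Let $a_k$ be the probability that they differ after $k$ steps. By Markov's inequality, the probability that they differ and both have norm at most $R$ is at least $a_k-2K_1/R$. Therefore
$$a_{k+1}\le a_k-\pi_R(a_k-2K_1/R).$$
This proves (1) with $\psi(L)=\inf_R\{(1-\pi_R)^{\lfloor L/2\rfloor}+2K_1/R\}$.

For (2), start $X'$ from an independent copy of $X_u$. Given the joint past, $X'$ follows its own transition kernels, so it remains independent of $X_u$. The covariance thus equals $E[F_1(X_u)\{F_2(X_{u+L})-F_2(X'_{u+L})\}]$. Hölder's inequality finishes the proof. ∎

**Proof of Proposition 5.**

**(a)** By Lemma 9(2), each entry of $\mathcal H_n(s)$ has variance at most $CT^{-1}\int_0^T\psi(L)^{1/2}dL$, which tends to zero.

**(b)** Linear growth of $a$ and the lower bound on $\det A$ give (A2). Then (L) follows from (a). Resolvability follows from
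$$E|A_t-A_{t-s}|\le C(\sqrt s+|\alpha(t)-\alpha(t-s)|),$$
because $\int_s^T|\alpha(t)-\alpha(t-s)|\,dt$ is at most $s$ times the total variation of $\alpha$.

For (A3.2), split $[0,T]$ into boundedly many pieces $[u,u']$ on which $(\alpha,\beta)$ is constant. Fix a large $L$. By Lemma 9(1), the path on $[u+L,u']$ is within $\psi(L)$ in total variation of a stationary path.

For a stationary path and any deterministic time $s$, the maximal ergodic inequality, applied forwards and backwards, gives
$$P\Big(\sup_{I\ni s}|I|^{-1}\int_IY_t^p\,dt>R\Big)\le C_p/R .$$
If $I$ contains $\tau_j$ and meets $[u+L+1,u'-1]$, then it contains the point of that interval nearest to $\tau_j$. This point is deterministic, so the inequality controls the integral of $Y^p$ over the intersection.

The remaining parts of $[0,T]$ have total length $O(L)$ and contribute $O_p(1)$ by (A3.1). Choosing first $L$ and then $R$ large proves (A3.2).

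**(c)** Let $V_\gamma(x)=\exp(\gamma\sqrt{1+|x|^2})$. For all small $\gamma>0$, Itô's formula shows that the drift of $V_\gamma(X_t)$ is at most $C-cV_\gamma(X_t)$. Hence $\sup_{n,t}EV_\gamma(X_t)<\infty$, which gives (A3.1).

Put $V_l=V_{\gamma/8}(X_l)$ and $F_l=\sup_{t\in[l,l+1]\cap[0,T]}(1+|X_t|)^p$. Both are bounded in $L^8$. For some $\vartheta<1$,
$$E(V_{l+1}\mid\mathcal F_l)\le\vartheta V_l+C,\qquad E(F_l\mid\mathcal F_l)\le CV_l .$$
Summing these inequalities gives
$$\sum_{l=a}^{a+k-1}F_l\le C\big(k+V_a+|M_{a,k}|+|M'_{a,k}|\big),$$
where $M_{a,k}$ and $M'_{a,k}$ are sums of $k$ martingale differences bounded in $L^8$.

By BDG, the maximum of the last three terms over all runs inside a fixed window of length $k$ has $L^8$ norm $O(\sqrt k)$. It therefore exceeds $Rk$ with probability at most $CR^{-8}k^{-4}$. Sum this over windows of dyadic length around each $\tau_j$. Sum it also over $O(T/k)$ overlapping windows for each dyadic $k\ge\sqrt T$. The total is $O(R^{-8})$, which proves (A3.2) in both modes. ∎

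## 8. Proof of Theorem 3

**(a)** Let $k(v)=\lceil(\tau+v/\delta^2)/h\rceil$. We show that for each $M$,
$$\sup_{|v|\le M}|\Psi(k(v))-Z_n(v)|\to0\quad\text{in probability}.\tag{20}$$
Let $J$ be the interval between $k_j$ and $k(v)$. Then $|J|+1\le C_M\delta^{-2}$. Let $\beta^J$ be the true parameter on $J$.

First we replace the fitted parameters by the true ones. Since $D_J^{1/2}$ is a pseudometric, (2) and (3) give, for $l\in\{j-1,j\}$,
$$|Q_J(\hat\beta_l)-Q_J(\beta_l)|\le D_J(\hat\beta_l,\beta_l)+2\{D_J(\hat\beta_l,\beta_l)D_J(\beta_l,\beta^J)\}^{1/2}+2|\hat\beta_l-\beta_l|N_J .$$
On the good event, (D) and (14) bound this by $C_M\rho/\delta$, which tends to zero. Hence, uniformly in $|v|\le M$,
$$\Psi(k(v))=h\sum_{i\in J}|\Delta_{t_{i-1}}|^2_{\Omega_i}+2\operatorname{sgn}(v)\sum_{i\in J}\Delta_{t_{i-1}}^\top\Omega_i(\varepsilon_i+r_i)+o_p(1).$$
By (6), the $r_i$ contribute $O_p(h/\delta)=o_p(1)$.

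Write the first sum as a time integral and the sum involving $\varepsilon_i$ as a stochastic integral. Their integrands differ from those of $Z_n$ by $\delta^2\xi_t$ and $\delta\xi'_t$ respectively. By Lemma 8 and (A1), the averages of $E|\xi_t|$ and $E|\xi'_t|^2$ over the window tend to zero. The window has length $O(\delta^{-2})$. So both errors vanish uniformly, the second by Doob's inequality started at the left end of the window.

Finally, $E|Z_n(v)-Z_n(v')|^4\le C_M|v-v'|^2$ on $[-M-1,M+1]$. By Kolmogorov's criterion, rounding the endpoints to the grid is negligible. This proves (20).

The variable $\hat v=\delta^2(\hat\tau_j-\tau)$ is tight by Theorem 2, and $k(\hat v)=\hat k_j$. By (18) and (20), for each $M$,
$$Z_n(\hat v)\le\inf_{|v|\le M}Z_n(v)+o_p(1).$$
So in every subsequential joint limit of $(Z_n,\hat v)$, the second coordinate minimises the first. This proves (a).

In (b) and (c) we may shorten $L_n$ so that the window contains no other drift change. Resolvability holds as in Proposition 5(b). It remains to identify $Z$ and to show that it has a unique minimiser.

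**The limit in (b).** On either side of $\tau$, $\delta^{-2}\Gamma_t=F_n^\pm(X_t)$. The functions $F_n^\pm$ have uniform polynomial growth and converge locally uniformly to the integrand of $\mathcal J_\pm$.

By Lemma 9(1), the law of $X_t$ is close in total variation to the relevant invariant law. The distance is at most $\psi(t-\tau)$ on the right of $\tau$, and at most $\psi(t-\tau+L_n)$ on the left. Since $\delta^{-2}\to\infty$ and $L_n\delta^2\to\infty$, the moment bounds and continuity of $\mu_{\alpha,\beta}$ give
$$E\int_\tau^{\tau+v/\delta^2}\Gamma_t\,dt\to\mathcal J_{\operatorname{sgn}v}\,v .$$
The variance of this integral tends to zero by Lemma 9(2). The martingale functional central limit theorem, started at $v=-M$, now gives the stated limit of $Z_n$.

**The limit in (c).** For every $M$, Lemma 9(1) and continuity of $\mu_{\alpha,\beta}$ give $X_{\tau-M}\Rightarrow\mu_{\alpha_-,\beta_{j-1}}$. Solutions of Lipschitz equations depend continuously on initial values and parameters, and so do the associated stochastic integrals. Hence $u\mapsto Z_n(\delta^2u)$ converges on $[-M,M]$ to the process displayed in (c).

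**Existence and uniqueness.** By (19), (20) and the portmanteau theorem, for each $\epsilon>0$ there are $c,C$ such that $Z(v)\ge c|v|/8-C$ for all $v$, with probability at least $1-\epsilon$. So $Z(v)\to\infty$ almost surely as $|v|\to\infty$. Thus minimisers exist, and they all lie in $(-M,M)$ for some integer $M$.

Fix such an $M$. In both (b) and (c), on $[-M,M]$,
$$dZ=dN+\tfrac14\operatorname{sgn}(v)\,d\langle N\rangle$$
for a continuous local martingale $N$ started at time $-M$. Let $S(v)=\langle N\rangle_v$. By the Dambis–Dubins–Schwarz theorem, $Z(v)-Z(-M)=\tilde B(S(v))$, where $\tilde B$ is a Brownian motion with an adapted drift bounded by $1/4$.

By Girsanov's theorem, $\tilde B$ shares two almost sure properties of Brownian motion. Distinct local minima have distinct values. Also, none of the stopping times $S(r)$, $r$ rational, is a local minimum.

Suppose $v_1<v_2$ both minimise $Z$. Since $Z(\pm M)>\min Z$, the times $S(v_1)$ and $S(v_2)$ lie in $(0,S(M))$, and they are local minima of $\tilde B$ with equal values. Hence they coincide. They then equal $S(r)$ for a rational $r\in(v_1,v_2)$, a contradiction. ∎

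## 9. Proof of Theorem 4

The idea is to move variance earlier or later within each sampling interval. Since $f$ is convex, this shifts the mean of the increment by order $h^2\varphi$. That shift can cancel a drift change of order $h$. A backward equation makes the cancellation exact for the whole transition law.

We use the following standard facts ([14]; [15, Propositions 2.1 and 5.3]). Let $\xi\in L^4$ be a Malliavin differentiable functional of a Brownian motion on $[0,h]$, with bounded derivative $D\xi$. Let $g(s,y)$ be deterministic and continuous, with $\partial_yg$ bounded, continuous, and uniformly Lipschitz in $y$. Then
$$dU_s=g(s,U_s)\,ds+V_s\,dW_s,\qquad U_h=\xi,$$
has a unique adapted square-integrable solution. The solution depends continuously in $L^2$ on $(\xi,g)$, and
$$V_s=E\Big[D_s\xi\ \exp\Big(-\int_s^h\partial_yg(r,U_r)\,dr\Big)\Bigm|\mathcal F_s\Big].\tag{21}$$

**(a) Step 1: one sampling interval.** Fix $x\in\mathbb R$ and $|\beta|\le h/25$. Let
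$$dX^0_s=f(X^0_s)\,ds+dW_s,\qquad X^0_0=x .$$
For $\gamma\in[-\frac12,\frac12]$, define the clock $\theta(t)=t+\gamma t(h-t)/h$. It maps $[0,h]$ onto itself, and $|\theta'-1|\le|\gamma|$.

Solve the backward equation with
$$\xi=X_h^0,\qquad g(s,y)=(\theta^{-1})'(s)\,b(y,\beta).$$
We have $D_s\xi=\exp\int_s^hf'(X^0_r)dr$ and $|f'|\le3$. So (21) gives $e^{-Ch}\le V_s\le e^{Ch}$.

Put $X_t=U_{\theta(t)}$. For a Brownian motion $\tilde W$ in the time-changed filtration,
$$dX_t=b(X_t,\beta)\,dt+\sigma_t\,d\tilde W_t,\qquad\sigma_t=V_{\theta(t)}\sqrt{\theta'(t)},\qquad X_h=X^0_h .\tag{22}$$
The initial value $X_0=U_0$ is deterministic and continuous in $(x,\gamma)$. We must choose $\gamma$ so that $X_0=x$.

**Step 2: the initial value.** All estimates below are uniform in $x,\gamma,\beta$. Let $y(t)=EX_t$.

The drift is Lipschitz and $\sigma_t^2=\theta'(t)(1+O(h))$. Centring (22) and applying Gronwall's lemma gives
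$$\|X_t-y(t)\|_p\le C_p\sqrt h,\qquad\operatorname{Var}X_t=\theta(t)+O(h^2).$$
Moreover $|y(h)-x|\le Ch(1+|x|)$ and $|y'|\le C(1+|y|)$. Hence $|y(t)-x|\le Ch(1+|x|)$. Since $|(\log\varphi)'(z)|\le C/(1+|z|)$, we obtain
$$\varphi(y(t))=\varphi(x)(1+O(h)).$$

The bounds $|\varphi'|\le\frac32\varphi$ and $\varphi(y+z)\le C(1+|z|)^3\varphi(y)$ imply
$$|\varphi(y+z)-\varphi(y)|\le C\varphi(y)|z|(1+|z|)^3 .$$
Since $f''=\varphi$, Taylor's formula now gives
$$Ef(X_t)=f(y(t))+\varphi(x)\{\tfrac12\theta(t)+O(h^{3/2})\},\qquad E\varphi(X_t)=\varphi(x)(1+O(\sqrt h)).$$
Using $|\beta|\le h$, we get
$$y'(t)=f(y(t))+\varphi(x)\{\tfrac12\theta(t)+\beta+O(h^{3/2})\}.$$

For $\gamma=\beta=0$ the solution is $X^0$ itself. So the same formula holds for $y_0(t)=EX_t^0$, with $\theta(t)=t$ and $\beta=0$. Subtracting,
$$(y-y_0)'=c(t)(y-y_0)+\varphi(x)\{\tfrac12(\theta(t)-t)+\beta+O(h^{3/2})\},\qquad|c(t)|\le3 .$$
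We have $y(h)=y_0(h)$, $y_0(0)=x$ and $\int_0^h(\theta(t)-t)\,dt=\gamma h^2/6$. Solving this linear equation gives
$$x-X_0=\varphi(x)\,h^2\Big\{\frac\gamma{12}+\frac\beta h+O(\sqrt h)\Big\}.\tag{23}$$

Since $|\beta|/h\le1/25<1/24$, for small $h$ the right side has opposite signs at $\gamma=\pm\frac12$, for every $x$. Let $\gamma(x)$ be its smallest zero. This is a Borel function of $x$, by joint continuity.

By (23), $|\gamma(x)|\le12|\beta|/h+C\sqrt h$. Together with (22), this gives the stated bounds on $\sigma$.

**Step 3: concatenation.** The solution is continuous in $(x,\gamma)$ in $L^2$, so it has a jointly measurable version. Use it successively on each sampling interval, with fresh Brownian increments, the prescribed value of $\beta$, and $\gamma=\gamma(X_{t_{i-1}})$.

The resulting process is continuous and has the prescribed drift. By (22), its transition kernel over each sampling interval is exactly that of $X^0$. So its sample has law $P_0$.

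**(b)** Let $\beta$ change from $0$ to $\delta$ at $t_{\lfloor n/2\rfloor}$.

For those $n$ with $h\ge T^{-1/2}$, we have $\delta/h\le2\delta/\rho\to0$, and (a) applies.

For the other $n$, take $\sigma\equiv1$. Since $\varphi\le1$, Girsanov's theorem bounds the relative entropy of the two path laws by $T\delta^2/2\le2(\delta/\rho)^2\to0$. Pinsker's inequality gives the claim.

**(c)** The two drifts differ by at most $\delta$, and only on an interval of length $\delta^{-2}$. So the path laws have relative entropy at most $1/2$, and total variation distance at most $1/2$.

The events $\{|\hat\tau-\tau|<\frac12\delta^{-2}\}$ for the two values of $\tau$ are disjoint. The two error probabilities therefore sum to at least $1/2$. ∎
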